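# Trap-limited modulation instability of 2D Bose–Einstein condensates with spin–orbit and Rabi coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the modulation instability (MI) gain of a two-component condensate with strong spin–orbit coupling α and Rabi coupling R in a two-dimensional harmonic trap. The Gross–Pitaevskii equations are linearized about exact trapped solutions, with no local-density approximation. In a uniform gas the largest gain is independent of α. We prove that in a trap it tends to zero as α grows, and we find its order for every ratio of the trap frequencies. For a rational ratio it decays as |α|^{-1/2}, with an exact prefactor, and it vanishes for most R. It decays as |α|^{-1} precisely when the ratio is badly approximable. The upper bound also holds for an arbitrary time-dependent Rabi coupling and for a cloud oscillating with any amplitude.

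## 1. Introduction

Modulation instability is the exponential growth of weak disturbances on a smooth nonlinear wave. In binary Bose–Einstein condensates it can occur even when all interactions are repulsive [2]. Spin–orbit coupling (SOC) changes its domain [3]. For the helicoidal coupling of Ref. [4], MI has been analyzed in one [5] and two dimensions [6], and higher-order MI with SOC has been studied recently [7]. These gain spectra refer to uniform backgrounds.

Biswal and Veni [1] added a Rabi coupling and a 2D harmonic trap. They obtained a quartic dispersion relation, concluded that the gain increases with α and R, and argued that anisotropic confinement changes the instability. Their calculation inserts plane waves into equations that contain the trap potential. The resulting stability matrix depends on position, so its roots are not frequencies of the trapped cloud.

Confinement is known to matter in related problems. It produces resonances in the pair-creation rate of spinor condensates [8] and shifts demixing thresholds [9]. The collisional decay of excited dressed states with SOC was studied in Ref. [10]. We know of no earlier law for the MI gain of a trapped condensate at strong SOC.

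Here we prove such a law. With $\kappa=4\sqrt2|\alpha|$, $\theta=\omega_x/\omega_y$ and $\delta_q=\operatorname{dist}(q\theta,\mathbb Z)$, the gain maximized over R lies between two constant multiples of

$$
\Lambda=\max\Big\{\frac1\kappa,\ \max_{q\in\mathbb N}\ \min\Big[\frac1{\sqrt{\kappa q}},\ \frac1{\kappa^2\delta_q}\Big]\Big\}. \tag{1}
$$

Here $1/0=\infty$, and $\kappa^{-1}\le\Lambda\le\kappa^{-1/2}$. The mechanism is that each created pair carries momentum κ, so at least one partner leaves the cloud quickly. Further amplification requires its Lissajous orbit to return.

Several ideas come from other fields. Inhomogeneity limits parametric amplification in plasmas [11]. Averages along classical orbits govern the decay of damped waves [12]. Arithmetic properties of the frequencies enter the observability and the eigenfunctions of anisotropic oscillators [13,14]. We also use a form of the local smoothing estimate [15].

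Section 2 gives the model and its linearization. Section 3 proves the two-sided law, Sec. 4 treats the different trap configurations, and Sec. 5 concludes. Technical estimates are in the Appendix.

## 2. The Model

Let $\mathbf r=(x,y)$, $\mathbf p=-i\nabla$ and $H_0=\frac12\mathbf p^2+\frac12(\omega_x^2x^2+\omega_y^2y^2)$. The spinor $\psi=(\psi_1,\psi_2)^T$ obeys

$$
i\partial_t\psi=\Big[H_0+(\alpha\sigma_x-\beta)(p_x+p_y)+\frac R2\sigma_x\Big]\psi
+\begin{pmatrix}(g|\psi_1|^2+g_{12}|\psi_2|^2)\psi_1\\ (g|\psi_2|^2+g_{12}|\psi_1|^2)\psi_2\end{pmatrix}. \tag{2}
$$

The intraspecies couplings are equal, as in all the figures of Ref. [1]. The gauge parameter β multiplies the unit matrix, as it does in the energy functional and stability matrix of that paper. The Gross–Pitaevskii equations printed there have $\beta\sigma_z$ instead and agree with Eq. (2) at β = 0. We return to that variant in Sec. 5.

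We assume

$$g_d=\tfrac12(g+g_{12})\ge0,\qquad g_s=\tfrac12(g-g_{12})\ne0,$$

and allow R to be any locally integrable real function of time. Set $\mathbf K=4\alpha(1,1)$, so that $|\mathbf K|=\kappa$. The gauge transformation

$$
\frac{\psi_1\pm\psi_2}{\sqrt2}=f_\pm\exp\Big[-i(\pm\alpha-\beta)(x+y)+i(\pm\alpha-\beta)^2t\mp\frac i2\int_0^tR\Big]
$$

gives

$$
i\partial_tf_-=(H_0+g|f_+|^2+g_d|f_-|^2)f_-+g_s\,e^{-i\mathbf K\cdot\mathbf r-2i\int_0^t(R+4\alpha\beta)}f_+^2\bar f_- .
$$

The equation for $f_+$ follows by exchanging $f_\pm$ and conjugating the exponential.

Let $\phi>0$ be the unique scalar Gross–Pitaevskii ground state [16], with $(H_0+g_d\phi^2)\phi=\mu\phi$ and $\int\phi^2=N$. By elliptic regularity it is a Schwartz function. For a phase-space point $z=(\mathbf X,\mathbf P)$, define

$$D(z)f(\mathbf r)=e^{i\mathbf P\cdot(\mathbf r-\mathbf X/2)}f(\mathbf r-\mathbf X).$$

If $\Phi_t$ is the classical flow of $H_0$, then $e^{-itH_0}D(z)=D(\Phi_tz)e^{-itH_0}$. Hence every classical orbit $z(t)$ gives an exact solution (the harmonic potential theorem [17]):

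$$
f_+=e^{-i\mu t}D(z(t))\phi,\qquad f_-=0. \tag{3}
$$

These solutions have $\psi_1=\psi_2$. The orbit $z=0$ is the cloud at rest. The real initial state $\psi_1=\psi_2=\phi/\sqrt2$, which is the trapped counterpart of the continuous wave of Ref. [1], has $\mathbf X(0)=0$ and $\mathbf P(0)=(\alpha-\beta)(1,1)$.

The linearization about (3) splits into two parts. Perturbations of $f_+$ obey the Bogoliubov equations of the scalar ground state. These do not contain α, β or R, and they have no exponentially growing modes. For $f_-=D(z(t))w$ we obtain

$$
i\partial_tw=Aw+e^{-i\vartheta(t)}B\bar w,\qquad A=H_0+g\phi^2,\qquad B=g_s\phi^2e^{-i\mathbf K\cdot\mathbf r}, \tag{4}
$$

where $\vartheta=2\int_0^t(\mu+R+4\alpha\beta)+\mathbf K\cdot\mathbf X(t)$. The operator $A$ is independent of α. It has discrete spectrum, Schwartz eigenfunctions and a simple ground state.

For constant R and the cloud at rest, put $E=\mu+R+4\alpha\beta$ and $w=e^{-iEt}(ue^{-i\Omega t}+\bar ve^{i\bar\Omega t})$. Then

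$$
(A-\zeta)u=-Bv,\qquad (A-\zeta')v=-B^*u,\qquad \zeta=E+\Omega,\quad\zeta'=E-\Omega. \tag{5}
$$

The **gain** $\xi(R)$ is the supremum of $\operatorname{Im}\Omega$ over the eigenvalues of (5), and $\xi_{\max}=\sup_R\xi(R)$.

If $\gamma=\operatorname{Im}\Omega>0$, taking imaginary parts in (5) gives

$$
\gamma\|u\|^2=\gamma\|v\|^2=\operatorname{Im}\langle u,Bv\rangle . \tag{6}
$$

Scalar products are antilinear in the first argument. The symmetry $(u,v,\Omega)\to(\bar v,\bar u,-\bar\Omega)$ preserves γ and exchanges $\operatorname{Re}\zeta$ with $\operatorname{Re}\zeta'$.

For comparison, remove the trap and set $\phi^2=n$. Equation (5) then yields

$$
(\Omega+\tfrac12\mathbf K\cdot\mathbf k)^2=(\tfrac12k^2+g_sn+R_0-R)^2-g_s^2n^2,\qquad R_0=4\alpha(\alpha-\beta). \tag{7}
$$

The uniform gas therefore has the gain $|g_s|n$ for **every** $R\ge R_0+g_sn$, however large α is.

## 3. Analysis of the Modulation Instability

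From now on $g,g_{12},N,\omega_x,\omega_y$ are fixed and κ is large. The positive constants $c,C$ may depend on the fixed parameters, but not on α, β, R or the orbit.

**Theorem 1.** *Let Λ be given by Eq. (1).*

*(a) For every Rabi coupling $R(t)$ and every orbit $z(t)$, all solutions of (4) satisfy*

$$\|w(t)\|\le Ce^{C\Lambda t}\|w(0)\|,\qquad t\ge0 .$$

*(b) The largest gain of the cloud at rest satisfies $c\Lambda\le\xi_{\max}\le C\Lambda$.*

Thus a well-chosen constant R attains, up to a constant factor, the fastest growth rate that any Rabi drive can produce.

### 3.1 Impact of the trap on the created pairs

Use the complex coordinates $z_1=\omega_xX_x+iP_x$ and $z_2=\omega_yX_y+iP_y$. Then $\Phi_tz=(e^{-i\omega_xt}z_1,e^{-i\omega_yt}z_2)$.

Let $h_0$ be the normalized ground state of $H_0$. The coherent-state transform $\hat f(z)=\langle D(z)h_0,f\rangle$ is an isometry into $L^2(\mathbb R^4,\,d\mathbf X\,d\mathbf P/4\pi^2)$ [18]. It satisfies

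$$
\big|\widehat{e^{-itH_0}f}\big|(z)=|\hat f|(\Phi_{-t}z). \tag{8}
$$

Write $\langle a\rangle=(1+|a|^2)^{1/2}$ and $\rho(z)=\langle\mathbf X\rangle^{-4}$. For a set $Z$ in phase space, the norm

$$[f]_Z=\|\rho^{1/2}\hat f\|_{L^2(Z)}$$

measures the part of $f$ in $Z$ that overlaps the cloud. We omit $Z$ when it is the whole space. We need the flow-invariant sets

$$
Z(L)=\{\max_j|z_j|\ge L\},\qquad Z_1=Z(\kappa/4),\qquad Z_2=\{\min_j|z_j|\ge\kappa/4\}\subset Z_1,
$$

and the discounted time spent in the cloud,

$$
\tau_Z(\gamma)=\sup_{z\in Z}\int_{\mathbb R}e^{-\gamma|t|}\rho(\Phi_tz)\,dt .
$$

**Lemma 1.** *For $L\ge1$ and $\gamma>0$,*

$$\tau_{Z(L)}(1)\le C/L,\qquad \tau_{Z_2}(\gamma)\le C\Lambda(1+\Lambda/\gamma).$$

*Proof.* On $Z(L)$ one coordinate oscillates with amplitude at least $cL$. The integral of ρ over any unit time interval is then at most $C/L$, which gives the first bound.

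For the second, it suffices to show that on $Z_2$ the integral of ρ over any interval of length $1/\Lambda$ is at most $C\Lambda$. Both amplitudes are now at least $c\kappa$. Let $t_j=t_0+j\pi/\omega_y$ be the zeros of $X_y$. The phase of $X_x$ at $t_j$ is $\pi(j\theta+s)$ for some $s$. Put $\Delta_j=\operatorname{dist}(j\theta+s,\mathbb Z)$. For $|t-t_j|\le\pi/2\omega_y$,

$$|X_y|\ge c\kappa|t-t_j|,\qquad |X_x|\ge c\kappa\,(2\Delta_j-\omega_x|t-t_j|).$$

Hence $|\mathbf X|\ge c\kappa(|t-t_j|+\Delta_j)$, and this passage contributes at most $C\kappa^{-1}\langle\kappa\Delta_j\rangle^{-2}$.

Split the relevant indices into a bounded number of blocks, each of diameter at most $1/(3\Lambda)$. Within a block, at most $n_*$ of the points $j\theta+s \bmod 1$ lie in any arc of length $1/\kappa$, where

$$n_*=\#\{(j,l)\in\mathbb Z^2:\ |j|\le1/(3\Lambda),\ |j\theta-l|\le1/\kappa\}.$$

Summing over arcs bounds the integral by $Cn_*/\kappa$.

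Any two points counted by $n_*$ satisfy $|jl'-j'l|\le2/(3\Lambda\kappa)<1$, so they are collinear with the origin. Either $n_*=1$, or all of them are multiples $m(q,l_0)$ of one integer vector with $q\ge1$. In the latter case

$$|m|\le\min\big[(\Lambda q)^{-1},(\kappa\delta_q)^{-1}\big]\le\kappa\Lambda .$$

The last inequality holds because Eq. (1) gives either $(\kappa q)^{-1/2}\le\Lambda$ or $(\kappa^2\delta_q)^{-1}\le\Lambda$. Thus $n_*\le3\kappa\Lambda$. ∎

The next lemma, proved in the Appendix, expresses momentum conservation and the escape of fast atoms.

**Lemma 2.**

*(i) For $b=\phi^2$ or $b=B$, one has $\|\rho^{-1/2}\widehat{bf}\|\le C\|f\|$ and $\|bf\|\le C[f]$.*

*(ii) For all $f,h\in L^2$,*

$$
|\langle f,Bh\rangle|\le C\big([f]_{Z_2}[h]+[f][h]_{Z_2}+[f]_{Z_1}[h]_{Z_1}+\kappa^{-1}\|f\|\|h\|\big).
$$

*(iii) Let $|\operatorname{Im}\zeta|\le\|B\|$, $L\ge1$ and $\|f\|_\zeta=\|f\|+\|(A-\zeta)f\|$. Then*

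$$
[f]_{Z(L)}\le CL^{-1/2}\|f\|_\zeta,\qquad [f]\le\big(CL^{-1/2}+C_L/|\zeta|\big)\|f\|_\zeta .
$$

### 3.2 Impact of the SOC on the MI: the upper bound

Write Eq. (4) as $i\partial_tw=H_0w+F$. By Lemma 2(i), $\|\rho^{-1/2}\hat F\|\le C\|w\|$. Fix $t_1>0$ and $\gamma\ge\Lambda$, and put

$$I=\int_0^{t_1}e^{-2\gamma t}\|w\|^2dt .$$

Duhamel's formula and Eq. (8) give

$$
|\hat w(t,\Phi_tz)|\le|\hat w(0,z)|+\int_0^t|\hat F(s,\Phi_sz)|\,ds .
$$

For $z\in Z_2$, the Cauchy–Schwarz inequality and Lemma 1 imply

$$
e^{-2\gamma t}|\hat w(t,\Phi_tz)|^2\le2e^{-2\gamma t}|\hat w(0,z)|^2+C\Lambda\int_0^te^{-\gamma(t-s)}e^{-2\gamma s}\frac{|\hat F(s,\Phi_sz)|^2}{\rho(\Phi_sz)}\,ds .
$$

Multiply by $\rho(\Phi_tz)$ and integrate over $t$ and $z$. Since the flow preserves volume, a second use of Lemma 1 gives

$$
\int_0^{t_1}e^{-2\gamma t}[w]_{Z_2}^2\,dt\le C\Lambda\|w(0)\|^2+C\Lambda^2I. \tag{9}
$$

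On $Z_1$ we write the equation as $i\partial_tw=(H_0-i)w+G$, with $G=F+iw$. The same steps give

$$
|\hat w(t,\Phi_tz)|^2\le2e^{-2t}|\hat w(0,z)|^2+2\int_0^te^{-(t-s)}|\hat G(s,\Phi_sz)|^2ds .
$$

Because $\tau_{Z_1}(1)\le C/\kappa$,

$$
\int_0^{t_1}e^{-2\gamma t}[w]_{Z_1}^2\,dt\le C\kappa^{-1}\big(\|w(0)\|^2+I\big). \tag{10}
$$

Complex conjugation of $w$ reverses $\mathbf P$, so $[\bar w]_{Z_j}=[w]_{Z_j}$. Lemma 2(ii) and $\kappa^{-1}\le\Lambda$ therefore give

$$
\frac d{dt}\|w\|^2\le2|\langle w,B\bar w\rangle|\le C\big(\Lambda^{-1}[w]_{Z_2}^2+[w]_{Z_1}^2+\Lambda\|w\|^2\big).
$$

Multiplying by $e^{-2\gamma t}$, integrating, and using (9) and (10), we find

$$
e^{-2\gamma t_1}\|w(t_1)\|^2+2\gamma I\le C\|w(0)\|^2+C\Lambda I .
$$

Here $C$ does not depend on $\gamma\ge\Lambda$. Taking γ to be a sufficiently large fixed multiple of Λ proves Theorem 1(a). The phase $\vartheta(t)$ played no role.

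An eigenvalue of (5) gives two solutions of (4), built from $(u,v)$ and $(iu,iv)$. The sum of their squared norms is proportional to $e^{2t\operatorname{Im}\Omega}$. Hence $\xi_{\max}\le C\Lambda$.

### 3.3 Impact of the Rabi coupling on the MI: the lower bound

Eliminating $u$ from (5) gives

$$
\big(A-M(\zeta)\big)v=\zeta'v,\qquad M(\zeta)=B^*(A-\zeta)^{-1}B. \tag{11}
$$

The following estimate is proved in the Appendix.

**Lemma 3.** *Fix $\eta>0$. For large κ and $|\operatorname{Im}\zeta|\ge\eta\Lambda$,*

$$\|M(\zeta)H_0^{-1}\|+\|H_0^{-1}M(\zeta)\|\le C_\eta\Lambda .$$

*For each fixed Schwartz function $e$, uniformly in these ζ,*

$$
\langle e,M(\zeta)e\rangle=\langle Be,(H_0-\zeta)^{-1}Be\rangle+O(\Lambda^2).
$$

Fix an eigenvalue $a$ of $A$, with eigenprojection Π, and a small circle around it. On that circle $\|M(\zeta)(A-\lambda)^{-1}\|=O(\Lambda)$. By standard perturbation theory [19], the Riesz projection of $A-M(\zeta)$ equals $\Pi+O(\Lambda)$, also in the graph norm of $A$. The enclosed eigenvalues λ depend continuously on ζ. They are the eigenvalues of a finite matrix of the form

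$$
a-\Pi M(\zeta)\Pi+O(\Lambda^2). \tag{12}
$$

Let $s(\zeta)$ be the largest value of $-\operatorname{Im}\lambda$ among them.

**Lemma 4.** *If $s(\zeta_0)>\operatorname{Im}\zeta_0\ge\eta\Lambda$, then $\xi_{\max}>\operatorname{Im}\zeta_0$.*

*Proof.* The function $s$ is continuous and bounded on the vertical ray above $\zeta_0$. Some point ζ of that ray therefore has $s(\zeta)=\operatorname{Im}\zeta$. Let λ and $v$ be the corresponding eigenvalue and eigenvector, and set $u=-(A-\zeta)^{-1}Bv$. Then $E=(\zeta+\lambda)/2$ is real and so defines a Rabi coupling. Equation (5) holds with $\Omega=(\zeta-\lambda)/2$, and $\operatorname{Im}\Omega=\operatorname{Im}\zeta$. ∎

Now let $e$ be the normalized ground state of $A$. Expand $f=Be$ in the oscillator states $|m,n\rangle$. We claim that some energy interval of length $C\Lambda$ carries spectral weight at least $c\Lambda^2$.

Let $H_x$ be the $x$ part of $H_0$. Since $e^{i\mathbf K\cdot\mathbf r}H_xe^{-i\mathbf K\cdot\mathbf r}=H_x-K_xp_x+K_x^2/2$, we have $\|(H_x-K_x^2/2)f\|\le C\kappa$. The same holds for $y$. By Chebyshev's inequality, half of the fixed weight $\|f\|^2$ lies in a square of indices $(m,n)$ with side $C\kappa$. If $\Lambda=1/\kappa$, a single state has weight at least $c\kappa^{-2}$, and the claim follows.

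Otherwise, let $q$ attain the maximum in (1), and let $l$ be an integer nearest to $q\theta$. Put $J=\lceil\kappa^2\Lambda^2\rceil$, so that $J\le2\kappa^2\Lambda^2\le2\kappa/q$. Partition $\mathbb Z^2$ into chains

$$\{(m+jq,\ n-jl):\ 0\le j<J\}.$$

Each chain has diameter at most $C\kappa$, so at most $C\kappa^2/J$ chains meet the square. One of them carries weight at least $cJ/\kappa^2\ge c\Lambda^2$. Its energies spread over at most $\omega_yJ\delta_q\le2\omega_y\Lambda$. This proves the claim.

For any $0<\gamma\le\Lambda$, some subinterval of length γ then carries weight at least $c\Lambda\gamma$. If $E'$ is its midpoint,

$$
\operatorname{Im}\langle f,(H_0-E'-i\gamma)^{-1}f\rangle\ge c_0\Lambda ,
$$

where $c_0\in(0,1)$ does not depend on γ. Take $\gamma=c_0\Lambda/2$. Lemma 3 and Eq. (12) give $s(E'+i\gamma)\ge c_0\Lambda-O(\Lambda^2)>\gamma$. Lemma 4 yields $\xi_{\max}>c_0\Lambda/2$, which completes the proof of Theorem 1. ∎

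## 4. Trapping Frequencies and Instability Gain

### Case 1: Isotropic and commensurate traps

Let θ be rational, and let $T$ be the least common period of the two oscillations. Then Λ is a fixed multiple of $\kappa^{-1/2}$ for large κ.

Let $r_\parallel$ and $r_\perp$ be the coordinates along and across $\mathbf K$, and define

$$
Q_\nu(e)=g_s^2\int dr_\perp\Big|\int dr_\parallel\,e^{i\nu r_\parallel}\,\phi^2e\Big|^2 .
$$

Let $S$ be the supremum of $Q_\nu(e)$ over real ν and normalized eigenfunctions $e$ of $A$. It does not depend on α, β or R. The Cauchy–Schwarz inequality gives

$$0<S\le g_s^2\max_{r_\perp}\int\phi^4\,dr_\parallel .$$

**Theorem 2.** *Let θ be rational and β fixed, and let $|\alpha|\to\infty$.*

*(a) The largest gain is*

$$
\xi_{\max}=(1+o(1))\sqrt{\frac{S}{4\sqrt2\,|\alpha|\,T}} . \tag{13}
$$

*Gains exceeding a fixed fraction of $\xi_{\max}$ occur only for $R=8\alpha^2+O(|\alpha|)$.*

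*(b) In every unit interval of R, the gain is exactly zero outside a set whose measure tends to zero, uniformly in the interval.*

*Proof.* The spectrum of $H_0$ lies in the progression $\varepsilon_n=\varepsilon_0+2\pi n/T$. Let $\Pi_n$ be the corresponding projections. For a fixed Schwartz function $e$, put $h=g_s\phi^2e$ and $f=Be$. Then

$$
\|\Pi_nf\|^2=\frac1T\int_{-T/2}^{T/2}e^{i(\varepsilon_n-\kappa^2/2)t}\,\langle h,e^{-it(H_0-\mathbf K\cdot\mathbf p)}h\rangle\,dt .
$$

Substitute $t=\sigma/\kappa$. By Duhamel's formula the scalar product tends to $\langle h,h(\cdot+\sigma\mathbf K/\kappa)\rangle$ for each σ.

To dominate it, note that $|\hat f|$ decays rapidly away from $z_K=(0,-\mathbf K)$. Since $T$ is the least period, $|\Phi_tz_K-z_K|\ge c\kappa|t|$ for $|t|\le T/2$. Equation (8) therefore bounds the scalar product by $C\langle\sigma\rangle^{-2}$. Dominated convergence gives, uniformly in $n$,

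$$
\|\Pi_nBe\|^2=\frac{Q_{\nu_n}(e)+o(1)}{\kappa T},\qquad \nu_n=\frac{\varepsilon_n-\kappa^2/2}{\kappa}. \tag{14}
$$

*Lower bound in (a).* Fix ν and an eigenspace of $A$. Let $S_1$ be the maximum of $Q_\nu$ on its unit sphere. Choose $n$ with $\nu_n\to\nu$, and take $\zeta=\varepsilon_n+i\gamma_0\kappa^{-1/2}$ with $\gamma_0>0$ fixed.

Each level has weight $O(1/\kappa)$, and the total weight is bounded. The levels other than $n$ therefore contribute only $O(\kappa^{-1}\log\kappa)$ to $\langle Be,(H_0-\zeta)^{-1}Be\rangle$. By Lemma 3 and (14), as a quadratic form on the eigenspace,

$$\Pi M(\zeta)\Pi=i\kappa^{-1/2}\big[Q_\nu/(T\gamma_0)+o(1)\big].$$

Equation (12) now gives $s(\zeta)=\kappa^{-1/2}[S_1/(T\gamma_0)+o(1)]$. Lemma 4 applies whenever $\gamma_0^2<S_1/T$. Letting $S_1$ approach $S$ gives $\liminf\kappa\,\xi_{\max}^2\ge S/T$.

*Upper bound in (a).* Take any sequence of modes with $\kappa\to\infty$ and $\gamma=\operatorname{Im}\Omega\ge c\kappa^{-1/2}$. By (6) we may normalize $\|u\|=\|v\|=1$. By (5), $\|u\|_\zeta$ and $\|v\|_{\zeta'}$ are bounded. Equation (6) and Lemma 2(ii),(iii) give

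$$\gamma\le C\kappa^{-1/2}([u]+[v])+C\kappa^{-1}.$$

Using the symmetry of (5), we may assume $[v]\ge c$. The second bound of Lemma 2(iii), with $L$ large and fixed, shows that $\zeta'$ is bounded. Hence $\|H_0v\|$ is bounded, and (11) and Lemma 3 give $(A-\zeta')v=O(\kappa^{-1/2})$. Along a subsequence, $v$ converges to a normalized eigenfunction $e$ of $A$.

By (11), $\gamma=\operatorname{Im}\langle v,M(\zeta)v\rangle$. Lemma 3 then gives

$$
\gamma=\sum_n\frac{\gamma\,\|\Pi_nBe\|^2}{(\varepsilon_n-\operatorname{Re}\zeta)^2+\gamma^2}+o(\kappa^{-1/2}) .
$$

Only the level $n$ nearest to $\operatorname{Re}\zeta$ matters, since the others contribute $O(\gamma/\kappa)$. By (14),

$$\kappa\gamma^2\le Q_{\nu_n}(e)/T+o(1)\le S/T+o(1).$$

This proves (13).

Since $Q_\nu(e)\to0$ as $|\nu|\to\infty$, the numbers $\nu_n$ stay bounded. Thus $2E=\operatorname{Re}(\zeta+\zeta')=\kappa^2/2+O(\kappa)$, which means $R=8\alpha^2+O(|\alpha|)$.

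*Part (b).* Consider any growing mode, normalized as above. Put $\Delta=\operatorname{dist}(2E,\operatorname{spec}A+\operatorname{spec}A)$, and suppose $\Delta>0$. By symmetry we may assume $\operatorname{dist}(\operatorname{Re}\zeta,\operatorname{spec}A)\ge\Delta/2$. Then $u'=(A-\bar\zeta)^{-1}u$ satisfies $\|u'\|_{\bar\zeta}\le1+2/\Delta$. Equation (5) and Lemma 2(ii),(iii) give

$$1=\|u\|^2=|\langle u',Bv\rangle|\le C\kappa^{-1/2}(1+2/\Delta).$$

Instability therefore requires

$$
\operatorname{dist}(2E,\ \operatorname{spec}A+\operatorname{spec}A)\le C\kappa^{-1/2}. \tag{15}
$$

Let $Ae_j=a_je_j$ with $\|e_j\|=1$. By Lemma 2(i),(iii),

$$\operatorname{dist}(a_j,\operatorname{spec}H_0)\le\|g\phi^2e_j\|\le C[e_j]\to0\qquad(j\to\infty).$$

Modulo $2\pi/T$, the sequence $a_j$ thus converges to $\varepsilon_0$. Together with its limit it forms a countable compact set Σ. The set $\Sigma+\Sigma$ is also countable and compact, so the measure of its $C\kappa^{-1/2}$-neighborhood tends to zero. Condition (15) now proves (b). ∎

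For an isotropic trap, $T=2\pi/\omega$. The unstable half-line of the uniform gas, Eq. (7), is thus reduced to narrow resonances.

### Case 2: Incommensurate traps

If θ is irrational, each term with fixed $q$ in (1) is $O(\kappa^{-2})$. Terms with large $q$ are at most $(\kappa q)^{-1/2}$. Hence $\xi_{\max}=o(|\alpha|^{-1/2})$.

More precisely,

$$
\sup_{\kappa>0}\ \kappa\min\Big[\frac1{\sqrt{\kappa q}},\frac1{\kappa^2\delta_q}\Big]=(q\delta_q)^{-1/3},
$$

and the supremum is attained at $\kappa^3=q/\delta_q^2$. By Theorem 1, $\xi_{\max}=O(1/|\alpha|)$ **if and only if** $\inf_qq\delta_q>0$, that is, if and only if θ is badly approximable. Examples are $\sqrt2$ and the golden ratio. No trap gives a faster decay, because $\Lambda\ge1/\kappa$.

For almost every θ and every $\epsilon>0$, Khinchin's theorem gives $q\delta_q\ge c\,(\log 2q)^{-1-\epsilon}$ [20]. Only $q\le\kappa$ matters in (1). Hence, for almost every trap and every $\epsilon>0$,

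$$c\,|\alpha|^{-1}\le\xi_{\max}\le C_\epsilon|\alpha|^{-1}(\log|\alpha|)^{1/3+\epsilon}.$$

### Case 3: Nearly isotropic traps

The constants in Theorem 1 depend on the trap only through bounds on $\omega_x$ and $\omega_y$, Schwartz seminorms of φ and of the ground state $e$ of $A$, the norm $\|Be\|$, and the first gap of $A$. These vary continuously with the trap frequencies, so the theorem is locally uniform in them.

For $\theta=1+\delta$ with $|\delta|\le1/(2\kappa)$, we have $\delta_q=q|\delta|$ for $q\le\kappa$. Equation (1) becomes

$$
\Lambda=\max\big\{\kappa^{-1},\ \min[\kappa^{-1/2},(\kappa^2|\delta|)^{-1}]\big\}.
$$

The trap behaves as an isotropic one while $|\delta|\lesssim\kappa^{-3/2}$. An anisotropy $|\delta|=1/(2\kappa)$ already lowers the largest gain from order $\kappa^{-1/2}$ to order $\kappa^{-1}$.

## 5. Conclusion

Strong SOC suppresses the MI of the trapped states (3), uniformly in the Rabi coupling. This is opposite to the trend inferred in Ref. [1], and it is absent from the plane-wave relation (7). Theorem 1 gives the order of the largest gain for every anisotropy and bounds the growth under every Rabi drive. For commensurate traps, Theorem 2 gives the leading constant, locates the strongest resonances, and proves spectral stability for most R.

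The results extend to a spin-dependent helicoidal term when two matching conditions hold:

- The linear spin terms are $(p_x+p_y+b)(\alpha\sigma_x-\beta\sigma_z)$ with real $b$. This is a Rabi coupling accompanied by a matching Zeeman term.
- The intraspecies couplings $g_1,g_2$ satisfy $(g_1-g_{12})\chi_1^2=(g_2-g_{12})\chi_2^2$, where χ is the real unit eigenvector of $\alpha\sigma_x-\beta\sigma_z$ with positive eigenvalue.

The matrix $(g_{ij}\chi_i\chi_j)$, with $g_{ii}=g_i$, then has eigenvectors χ and $\chi^\perp$. Its eigenvalues are $g_d=g_1\chi_1^2+g_{12}\chi_2^2$ and $g_s=(g_1+g_2-2g_{12})\chi_1^2\chi_2^2$. The linearization again takes the form (4), with $g=g_d+g_s$ and $\kappa=4\sqrt{2(\alpha^2+\beta^2)}$. Theorem 1 applies at fixed $\beta/\alpha$, provided $g_d\ge0$ and $g_s\neq0$.

A term $\beta\sigma_z$ without these conditions couples the two linearized channels and is not covered. Our theorems concern linear growth at strong SOC with fixed atom number and trap frequencies. They do not describe the nonlinear stage.

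## Appendix

**Basic estimates.** Let $b$ be a Schwartz function and $\mathbf k\in\mathbb R^2$. The matrix element below is, up to a phase, a Fourier transform of $b(\mathbf r)h_0(\mathbf r-\mathbf X)h_0(\mathbf r-\mathbf X')$. Hence, for every $n$,

$$
|\langle D(z)h_0,\ be^{-i\mathbf k\cdot\mathbf r}D(z')h_0\rangle|\le C_n\langle\mathbf X\rangle^{-n}\langle\mathbf X'\rangle^{-n}\langle\mathbf P-\mathbf P'+\mathbf k\rangle^{-n}. \tag{A1}
$$

For large $n$, Schur's test shows that this kernel is bounded on $L^2$, uniformly in $\mathbf k$. It remains bounded after multiplication by any fixed powers of the three brackets.

Next let $u=(H_0-\zeta)^{-1}f$ with $|\operatorname{Im}\zeta|=\gamma>0$. Writing the resolvent as a time integral and using (8) gives

$$|\hat u(z)|\le\int_0^\infty e^{-\gamma t}|\hat f(\Phi_{\mp t}z)|\,dt .$$

Let $Z$ be a flow-invariant set and $m\ge0$ a flow-invariant weight. Apply the Cauchy–Schwarz inequality in $t$, with or without the weight ρ, and use invariance of volume. This yields

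$$
\|m\rho^{1/2}\hat u\|_{L^2(Z)}\le\tau_Z(\gamma)\,\|m\rho^{-1/2}\hat f\|_{L^2(Z)}, \tag{A2}
$$

$$
[u]_Z^2\le\gamma^{-1}\tau_Z(\gamma)\|f\|^2,\qquad \|m\hat u\|_{L^2(Z)}\le\gamma^{-1}\|m\hat f\|_{L^2(Z)}. \tag{A3}
$$

**Proof of Lemma 2.** Part (i) follows from (A1).

For (ii), write $\langle f,Bh\rangle$ as a double phase-space integral. The regions $z\in Z_2$, $z'\in Z_2$ and $z,z'\in Z_1$ give the first three terms. In the remaining region, neither point lies in $Z_2$ and one lies outside $Z_1$. Some index $j$ then has both $|z_j|<\kappa/4$ and $|z_j'|<\kappa/4$. Since $|K_j|=\kappa/\sqrt2$, it follows that $|\mathbf P-\mathbf P'+\mathbf K|\ge\kappa/5$. Estimate (A1) gives the last term.

For (iii), note that $\|(H_0-\operatorname{Re}\zeta-i)f\|\le C\|f\|_\zeta$. The first bound follows from (A3) with γ = 1 and Lemma 1. The complement of $Z(L)$ is bounded, and on it

$$|\zeta\hat f(z)|=|\langle AD(z)h_0,f\rangle-\langle D(z)h_0,(A-\zeta)f\rangle|\le C_L\|f\|_\zeta .$$

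This gives the second bound. ∎

**Proof of Lemma 3.** Put $W=g\phi^2$, $\gamma=|\operatorname{Im}\zeta|$ and

$$
d(z)=1+\sum_{j=1}^2\Big||z_j|-\frac\kappa{\sqrt2}\Big|,\qquad \|u\|_\pm=\|d^{\pm2}\rho^{1/2}\hat u\| .
$$

The weight $d$ is flow invariant and satisfies $d\ge c\kappa$ outside $Z_2$. Moreover,

$$d(z')\le Cd(z)\langle z-z'\rangle,\qquad d(z)\le C\langle\mathbf X\rangle\langle\mathbf P+\mathbf K\rangle .$$

The anti-normally ordered moments of the oscillator give $\|\langle z\rangle^{2n}\hat v\|\le C\|H_0^nv\|$ for $n=0,1,2$. Combining these facts with (A1), we obtain

$$
\|d^{-2}\rho^{-1/2}\widehat{Wu}\|\le C\|u\|_-,\qquad \|d^{2n}\rho^{-1/2}\widehat{Bv}\|\le C\|H_0^nv\|. \tag{A4}
$$

Let $u=(A-\zeta)^{-1}Bv$, so that $u=(H_0-\zeta)^{-1}(Bv-Wu)$. On $Z_2$ use (A2), (A4) and Lemma 1. Outside $Z_2$ use $d^{-2}\le C\kappa^{-2}$ and $\|u\|\le C\|v\|/\gamma$. The result is

$$
\|u\|_-\le C_\eta\Lambda\big(\|v\|+\|u\|_-\big)+C\kappa^{-2}\gamma^{-1}\|v\| .
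$$

Since $\kappa^{-2}\le\Lambda^2$, $\gamma\ge\eta\Lambda$ and $\Lambda\to0$, this gives

$$\|u\|_-\le C_\eta\Lambda\|v\|. \tag{A5}$$

For $v'$ in the domain of $H_0$, (A4) and (A5) yield

$$|\langle v',M(\zeta)v\rangle|\le\|d^2\rho^{-1/2}\widehat{Bv'}\|\,\|u\|_-\le C_\eta\Lambda\|H_0v'\|\,\|v\| .$$

Together with $M(\zeta)^*=M(\bar\zeta)$, this proves the first assertion.

For the second, take $v=e$ and $u_0=(H_0-\bar\zeta)^{-1}Be$. By the resolvent identity, the difference to be estimated is $-\langle u_0,Wu\rangle$. By (A4) its modulus is at most $C\|u_0\|_+\|u\|_-$.

To bound $\|u_0\|_+$, use (A2) on $Z_2$. Outside $Z_2$, use the second estimate in (A3) together with $d^2\le C\kappa^{-2}d^4$. This gives

$$
\|u_0\|_+\le C_\eta\Lambda\|H_0e\|+C\kappa^{-2}\gamma^{-1}\|H_0^2e\|=O(\Lambda).
$$

With (A5), the difference is $O(\Lambda^2)$. ∎
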